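# Einstein relation and flow distribution in arbitrary complex networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Transport on a network is usually described by exponents that connect diffusion, resistance and mass. This description relies on self-similarity, and its scaling functions and flow distribution are known mostly from simulations. Here we develop a renormalization that applies to every network, using boxes grown by diffusion. We prove an Einstein relation that gives the resistance and the symmetrized mean first-passage time between any two nodes of any network to within a factor of 8. When the boxes obey power laws, it determines the dependence on degree and distance left open by Gallos, Song, Havlin and Makse, and shows where their scaling form fails. We also prove a universal law for the flow. If source and sink are the ends of a stationary $t$-step random walk, the mean number of links with current at least $I$ is at most $4\sqrt t/I$. Both powers are optimal. For $t=1$ this removes the size dependence from the best previous bound.

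## I. Introduction

Electrical resistance and random walks are the basic models of transport in metabolic, social and technological networks. In a uniform medium they are tied by the Einstein relation: the time needed to cross a region is its mass times its resistance. In a network with hubs, regions of equal diameter can have very different masses, and it is unclear to which regions the rule applies.

Gallos, Song, Havlin and Makse [1] addressed this problem for networks that are invariant under box renormalization [2]. They tested the Einstein relation numerically and used dimensional analysis to express resistance and diffusion time through unknown functions of degree and distance. They also observed a broad distribution of link currents.

We study the same questions without assuming self-similarity. Our main results are Eq. (11) for the resistance and Eq. (19) for the currents. Both hold for every finite connected network, with absolute constants.

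### A. Approaches to network transport

Earlier work follows three routes.

(i) *Scaling arguments and simulations* describe how first-passage times depend on distance [3] and on the degree of the target [4,5]. In random scale-free networks the smaller degree controls the conductance [6], and the density of currents decays as $I^{-2}$ [7].

(ii) *Exact recursions* give the exponents of hierarchical networks [8]. Neroli [9] recently proved the Einstein relation for a large class of them.

(iii) *Potential theory* treats general graphs. Telcs [10] obtained the Einstein relation under regularity conditions. Lee [11] proved it at the level of exponents for reversible random networks with a volume exponent and matching nonnegative resistance exponents. For a unit current between the ends of a random link, Schild, Rao and Srivastava [12] bounded the mean sum of all current magnitudes by $O(\ln^2N)$. Gurel-Gurevich, Nachmias and Sachdeva [13] improved this to $2\ln N$.

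We take the third route. Our boxes are known objects: they are the clusters of the divisible sandpile [14], a discrete form of partial balayage [15] related to the filling rule for Markov chains [16]. The idea of using them to bound a distribution function comes from Ouyang, Spector and Stockdale [17], who treated the Riesz transform (see [18] for graphs). Their argument uses the boundedness of that transform in mean square. The map from sources to currents has no such size-independent bound. Our new ingredients are the two-node inequality (10) and the sum rule (13).

## II. Harmonic boxes, diffusion and resistance

Consider a connected undirected network with $N$ nodes and $E$ links of unit resistance. Node $z$ has degree $k_z$. The *mass* of a set is the sum of its degrees, so the total mass is $2E$. We write
$$(Lf)(z)=\sum_{z'\sim z}[f(z)-f(z')],\qquad (f,f')=\sum_z f(z)f'(z).$$
Then $(f,Lf)$ is the power dissipated by the potential $f$. The transition matrix of the random walk is $P$. The signs $\asymp$ and $\lesssim$ denote equality and inequality up to constant factors.

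A unit current from $x$ to $y$ has a potential $h$ with $Lh=\delta_x-\delta_y$ and $h(y)=0$. Let $R$ be the resistance between these nodes and $T$ the average of the two mean first-passage times. The maximum principle and the commute-time identity [19] give
$$0\le h\le h(x)=R,\qquad T=ER. \tag{1}$$

For nodes of degrees $k_1\ge k_2$ at chemical distance $\ell$, the theory of Ref. [1] asserts
$$d_w=d_B+\zeta,\qquad R=k_2^{\zeta/d_k}f_R\!\left(\frac{\ell}{k_2^{1/d_k}},\frac{k_1}{k_2}\right). \tag{2}$$
Here $d_B$, $d_w$, $\zeta$ and $d_k$ are the exponents of mass, time, resistance and degree, and $f_R$ is undetermined.

We fix the mass of a box rather than its diameter. Choose $0<V<2E$ and put one unit of material at $x$. Each node $z$ keeps at most $k_z/V$ and shares any excess equally among its neighbors. The final distribution $\mu_x$, and the amount $u_x(z)$ sent by $z$ along each of its links, are defined by
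$$\mu_x=\delta_x-Lu_x,\qquad u_x\ge0,\qquad \mu_x(z)\le \frac{k_z}{V}\ \text{ with equality if } u_x(z)>0. \tag{3}$$
We call $\Omega_x(V)=\{u_x>0\}$ the *harmonic box* of $x$. Section VII A establishes the following properties.

- Equation (3) has a unique solution, which is continuous in $V$, and $\mu_x$ is a probability distribution.
- The box grows with $V$ and has mass at most $V$.
- The box is empty for $V\le k_x$. Otherwise it is connected and contains $x$.

Let $\tau_x(V)$ be the mean time for a walker started at $x$ to leave the box, and $r_x(V)$ the resistance from $x$ to the outside of the box. Both are zero when the box is empty.

## III. Renormalization and the Einstein relation

We begin with one node. Let $G_\Omega$ be the inverse of $L$ restricted to $\Omega=\Omega_x(V)$, extended by zero. Then $r_x=G_\Omega(x,x)$ and $\tau_x=\sum_zG_\Omega(x,z)k_z$. Equation (3) gives $u_x=G_\Omega(\delta_x-k/V)$, so
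$$g_x(V)\equiv u_x(x)=r_x(V)-\frac{\tau_x(V)}{V}. \tag{4}$$
The functions $r_x$ and $\tau_x$ change only at the finitely many values of $V$ where the box grows. Since $g_x$ is continuous, their jumps obey
$$d\tau_x=V\,dr_x . \tag{5}$$
This identity, a discrete relative of the Hele-Shaw growth law [20], is an exact Einstein relation at every node. Between jumps we have $g_x'=\tau_x/V^2$ and $(Vg_x)'=r_x$. Hence
$$g_x(V)=\int_0^V\frac{\tau_x(v)}{v^2}\,dv,\qquad \tau_x(V)=Vr_x(V)-\int_0^Vr_x(v)\,dv. \tag{6}$$

A box lies within distance $V$ of its center, so these identities also hold on infinite networks with finite degrees. Put $\hat r(V)=r_x(V)$ when $\alpha>0$, and $\hat r(V)=r_x(\infty)-r_x(V)$ when $-1<\alpha<0$. Substitution in Eqs. (4) and (6) shows that, as $V\to\infty$,
$$\hat r(V)\sim AV^{\alpha}\quad\Longleftrightarrow\quad \tau_x(V)\sim\frac{|\alpha|}{1+\alpha}\,AV^{1+\alpha}. \tag{7}$$
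With $V=s^{d_B}$ and $\alpha=\zeta/d_B$, this is $d_w=d_B+\zeta$ for either sign of $\zeta$, together with the amplitude ratio $|\zeta|/d_w$. The choice of boxes matters: with the usual exponents the Einstein relation already fails on the comb lattice (see [21]).

We now turn to two distinct nodes. Set
$$w=u_x-u_y,\qquad \nu=\mu_x-\mu_y,\qquad \Delta(V)=\tfrac12\sum_z|\nu(z)| .$$
Thus $1-\Delta$ is the overlap of the two distributions, and
$$\delta_x-\delta_y=Lw+\nu. \tag{8}$$
If $w(z)>0$, then $\mu_x(z)$ is at capacity. If $\nu(z)>0$, then $\mu_y(z)$ is below capacity. Therefore
$$w(z)>0\ \Rightarrow\ \nu(z)\ge0,\qquad \nu(z)>0\ \Rightarrow\ u_y(z)=0\ \Rightarrow\ w(z)\ge0, \tag{9}$$
and in particular $w\nu\ge0$ at every node.

We claim that, for every $V$,
$$\Delta\max(r_x,r_y)\le R,\qquad (1-\Delta)R\le g_x+g_y. \tag{10}$$
For the second inequality, take the scalar product of Eq. (8) with $h$:
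$$R=g_x+g_y-u_x(y)-u_y(x)+(h,\nu).$$
The two middle terms are nonpositive, and $(h,\nu)\le R\Delta$ by Eq. (1). The first inequality is proved in Sec. VII B.

The function $\Delta$ is continuous and equals 1 for $V\le1$. It also satisfies $\Delta=\sum_z\max(\mu_x,\mu_y)-1\le 2E/V-1$. There is thus a smallest value $V_{xy}\le4E/3$ at which $\Delta=1/2$, which we call the *merging mass*. At this value Eq. (10) and $r\ge g$ give $(g_x+g_y)/4\le R\le2(g_x+g_y)$. By Eq. (6),
$$\boxed{\ \frac14\,\mathcal J\le R(x,y)=\frac{T(x,y)}{E}\le2\,\mathcal J,\qquad \mathcal J=\int_0^{V_{xy}}\frac{\tau_x(v)+\tau_y(v)}{v^2}\,dv .\ } \tag{11}$$

Equation (11) holds for every pair of nodes in every network. Each logarithmic interval of mass contributes a diffusion time divided by a mass, until the two distributions overlap by one half. The rest of the network can change the result by at most a factor of 8. The constant 2 is attained by a single link.

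The boxes also renormalize the flow. Replace the source and sink by $\mu_x$ and $\mu_y$. By Eq. (8) the new potential is $h'=h-w$, so *the current is unchanged on every link that touches neither box*. The renormalized resistance $R_V=(h',Lh')$ satisfies
$$R_V=(h-w,\nu)\le(h,\nu), \tag{12}$$
because $w\nu\ge0$.

Now draw $x$ from the stationary distribution $\pi=k/2E$, and let $y$ be the position of a walker $t\ge1$ steps later. If $y=x$, no current flows. Angular brackets denote this average.

The law of $(x,y)$ is symmetric, and exchanging the nodes changes $h$ into $-h$ plus a constant. Hence $\langle(h,\nu)\rangle=2\langle(h,\mu_x-\pi)\rangle$. The function
$$f_x(z)=\frac1{k_z}\sum_{s=0}^{t-1}P^s(x,z)$$
obeys $Lf_x=\delta_x-P^t(x,\cdot)$. Up to a constant, it is therefore the average of $h$ at fixed $x$. Since $(f_x,k)=t$ and $\mu_x\le k/V$, Eq. (12) yields the sum rule
$$\langle R_V\rangle\le2\langle(f_x,\mu_x-\pi)\rangle\le\frac{2t}{V}. \tag{13}$$

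There is also a version without averaging. Let $t_{\rm rel}$ be the inverse of the smallest nonzero eigenvalue of $1-P$, so that $\min_c\sum_zk_z[h'(z)-c]^2\le t_{\rm rel}R_V$. Apply the Cauchy–Schwarz inequality to $R_V=(h'-c,\nu)$ and use $|\nu|\le k/V$. For every pair of nodes this gives
$$R_V\le t_{\rm rel}\sum_z\frac{\nu(z)^2}{k_z}\le\frac{2t_{\rm rel}}{V}. \tag{14}$$

## IV. Influence of degree and distance on transport

To express Eq. (11) through degrees and distances, we need to know how the boxes grow. We now suppose that they follow the power laws of a fractal scale-free network, with $0<d_k<d_B$.

At length $s$, a hub of degree $k_i$ has about $k_is^{-d_k}$ renormalized links, each of mass $s^{d_B}$. This lasts until $s$ reaches $\xi_i=k_i^{1/d_k}$. The corresponding mass law [2,22] is
$$v_i(s)=\max\left(k_is^{d_B-d_k},\,s^{d_B}\right),\qquad s>1. \tag{15}$$
Consider a family of pairs with $k_1\ge k_2$. Assume, with uniform constants and for masses below $V_{12}$, that
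$$V_{12}\asymp\ell^{d_B},\qquad V_{12}\ge2\xi_2^{d_B},\qquad \tau_2(v_2(s))\asymp s^{d_w},\qquad \tau_1(v_1(s))\lesssim s^{d_w}. \tag{16}$$
These assumptions concern only mass and diffusion.

Put $\zeta=d_w-d_B$ and $\ell_*=V_{12}^{1/d_B}$, and change variables in Eq. (11) using $dv/v\asymp ds/s$. Node 2 contributes a term of order $\int_1^{\ell_*}s^{d_w-1}v_2(s)^{-1}ds$. Node 1 contributes at most a constant times as much, because $v_1\ge v_2$. Thus
$$R\asymp\frac1{k_2}\int_1^{\xi_2}s^{\zeta+d_k-1}ds+\int_{\xi_2}^{\ell_*}s^{\zeta-1}ds . \tag{17}$$
The integrals are evaluated in Table I.

**Table I.** Resistance and scaling function under Eq. (16), up to constant factors, with $\eta=\ell/k_2^{1/d_k}$.

| Regime | $R=T/E$ | $f_R(\eta,k_1/k_2)$ |
|---|---|---|
| $\zeta>0$ | $\ell^{\zeta}$ | $\eta^\zeta$ |
| $\zeta=0$ | $\ln(1+\eta)$ | $\ln(1+\eta)$ |
| $-d_k<\zeta<0$ | $k_2^{\zeta/d_k}$ | $1$ |
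| $\zeta=-d_k$ | $k_2^{-1}\ln(1+k_2)$ | none |
| $\zeta<-d_k$ | $k_2^{-1}$ | none |

The larger degree affects only the prefactor, which explains the weak dependence on $k_1/k_2$ seen in Ref. [1]. In the last two rows $R/k_2^{\zeta/d_k}$ diverges with $k_2$ at fixed $\eta$, so the scaling form in Eq. (2) fails. The last row is the law of Ref. [6]. The three power laws in $k_2$ agree with those found by Hwang, Lee and Kahng [5], by scaling arguments, for first-passage times averaged over the source.

For networks built by repeatedly replacing links with a fixed generator, including the model of Ref. [1], assumption (16) is unnecessary. Section VII C shows directly that the first and third rows hold there for every pair of nodes.

## V. Distribution of the flow over the links

Order the magnitudes of the link currents as $I_1\ge I_2\ge\dots\ge I_E$. Let $n(I)$ count those that are at least $I$.

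Given a real number $0<q<E$, choose $V=q/2$. At most $q$ links touch the two boxes. The other links carry the renormalized current, so together they dissipate at most $R_V$. Equations (13) and (14) give
$$\Big\langle\sum_{j>q}I_j^2\Big\rangle\le\frac{4t}{q},\qquad \sum_{j>q}I_j^2\le\frac{4t_{\rm rel}}{q}. \tag{18}$$
For $q\ge E$ the sums vanish. Thus the $q$ busiest links form a backbone, outside which the mean dissipation is at most $4t/q$ however large the network is.

Clearly $n(I)\le q+I^{-2}\sum_{j>q}I_j^2$. Taking $q=2\sqrt t/I$ or $q=2\sqrt{t_{\rm rel}}/I$, we obtain
$$\boxed{\ \langle n(I)\rangle\le\frac{4\sqrt t}{I},\qquad n(I)\le\frac{4\sqrt{t_{\rm rel}}}{I}\ \text{ for every source and sink.}\ } \tag{19}$$

For $t=1$ the terminals are the ends of a uniformly random link, and $\langle n(I)\rangle\le4/I$. The bound $\langle\sum_jI_j\rangle\le2\ln N$ of Ref. [13] gives $\langle n(I)\rangle\le2\ln N/I$, and the total power gives $1/I^2$.

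Equation (18) also recovers the logarithmic bound. Let $H=\sum_{j\le E}1/j$. Summing over integer $q$, and using $R\le1$ for the term $q=0$, gives $\langle\sum_j jI_j^2\rangle\le1+4H$. By the Cauchy–Schwarz inequality,
$$\Big\langle\sum_jI_j\Big\rangle\le\sqrt{H(1+4H)}=2\ln E+O(1).$$
For sparse networks this has the same leading term as Ref. [13].

The powers in Eq. (19) cannot be improved. On the complete graph $n(1/N)=2N-3$, so the best constant for $t=1$ lies between 2 and 4.

For large $t$, take a chain of $\Lambda$ layers of $b$ nodes each, with consecutive layers completely connected. By symmetry the potential is constant on each layer that contains neither terminal. If the terminals are $D$ layers apart, at least $D-2$ gaps carry current $b^{-2}$ on each of their $b^2$ links. Hence $n(I)\ge(D-2)/I$ at $I=b^{-2}$, for any $b$. The layer index performs a simple random walk, so $\langle D\rangle\asymp\sqrt t$ when $\Lambda\gg t$. For terminals in the end layers, $D=\Lambda-1\asymp\sqrt{t_{\rm rel}}$.

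The law $1/I$ is also attained in broad classes of networks. Between source and sink there are $\ell$ disjoint cuts, each carrying unit current. So $\int_0^1n(I)\,dI=\sum_jI_j\ge\ell$, and the range $I<1/E$ contributes at most 1. It follows that
$$\frac{\ell-1}{\ln E}\le\frac1{\ln E}\int_{1/E}^1I\,n(I)\,\frac{dI}{I}. \tag{20}$$
Suppose that $t_{\rm rel}$ is bounded and $\ell\asymp\ln E$. Equations (19) and (20) then force $n(I)\asymp1/I$ on a positive fraction of the logarithmic range of currents, whatever the degrees.

For bounded degrees we can say more. Let $I_c$ be the largest current such that the links carrying at least $I_c$ connect source and sink. Since $n(I_c)\ge\ell$, we have $I_c\le4\sqrt{t_{\rm rel}}/\ell$. For $I>I_c$, the nodes reached from the source through links with current at least $I$ exclude the sink, and there are at most $n(I)+1$ of them. A unit current leaves this set through links carrying less than $I$ each. Therefore
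$$\frac1{k_{\max}I}-1\le n(I)\le\frac{4\sqrt{t_{\rm rel}}}{I}\qquad\text{for } I>\frac{4\sqrt{t_{\rm rel}}}{\ell}. \tag{21}$$

The law $n(I)\asymp1/I$ is the cumulative form of the density $I^{-2}$ observed in Ref. [7]. At bounded $t$ or $t_{\rm rel}$, Eq. (19) excludes any faster growth of $n(I)$ as $I\to0$. The density exponents between 1.0 and 1.5 reported in Ref. [1] lie on the allowed side.

## VI. Summary

We have shown that two central features of the scaling theory of transport do not need self-similarity. With harmonic boxes, the Einstein relation is exact for one node and holds within a factor of 8 for any pair. The distribution of currents obeys a $1/I$ bound with optimal powers and an absolute constant.

Self-similarity enters only when masses are converted into chemical distances. Outside the link-replacement networks, that step rests on assumption (16). Our results concern mean first-passage times. They do not address the peak of the first-passage distribution or the modularity exponent, both also studied in Ref. [1].

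## VII. Methods

### A. Construction of the boxes

We minimize the convex function
$$F(u)=\tfrac12(u,Lu)+(k/V-\delta_x,u)$$
over $u\ge0$. The necessary and sufficient conditions for a minimum are exactly Eq. (3).

Adding a constant $c$ to $u$ changes $F$ by $c(2E/V-1)$. Since $V<2E$, we may restrict to $\min u=0$. Summing along a path from the minimum to the maximum then gives $(u,Lu)\ge(\max u)^2/N$, so
$$F(u)\ge\frac{(\max u)^2}{2N}-\max u .$$
A minimizer therefore exists and is bounded by $2N$. Two minimizers differ by a constant, by convexity, and both have minimum zero, so they coincide. Uniqueness and the uniform bound imply continuity in $V$.

On the box, $\mu_x=k/V$. Off the box, $\mu_x(z)=\delta_x(z)+\sum_{z'\sim z}u_x(z')\ge0$. Since $\sum_z\mu_x(z)=1$, the mass of the box is at most $V$. The function $u_x=0$ solves Eq. (3) exactly when $V\le k_x$.

On a component of the box that did not contain $x$, we would have $Lu_x<0$ everywhere. This is impossible at the maximum of $u_x$ over that component.

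Finally, let $u$ and $u'$ correspond to $V<V'$. Wherever $u>u'$ we have $L(u-u')\le k/V'-k/V<0$. This excludes a positive maximum of $u-u'$, so the boxes grow with $V$.

### B. Lower bound on the resistance

We prove $\Delta r_y\le R$. The bound with $r_x$ follows by symmetry. We may assume that $\Delta>0$ and that $\Omega_y$ is nonempty. A subscript $+$ denotes the positive part.

Let $S$ be the set where $w>0$ or $\nu>0$. By Eq. (9), both functions are nonnegative on $S$. On $S$ we therefore have $Lw_+\le Lw=\delta_x-\delta_y-\nu_+$. Off $S$ we have $w_+=\nu_+=0$, and hence $Lw_+\le0$. At every node, then,
$$Lw_++\nu_+\le\delta_x-\mathbf 1_{\{y\in S\}}\delta_y . \tag{22}$$
Summing over nodes gives $\Delta\le1-\mathbf 1_{\{y\in S\}}$. So $y\notin S$, and $w_+(y)=0$.

Let $\psi=G_{\Omega_y}(\cdot,y)$. Then $0\le\psi\le\psi(y)=r_y$ and $L\psi=\delta_y-\sigma$, where $\sigma$ is the exit distribution from $\Omega_y$ of a walker started at $y$. Put $\varphi=1-\psi/r_y\ge0$. Then
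$$(\varphi,Lw_+)=\frac{(\sigma-\delta_y,\,w_+)}{r_y}\ge0 .$$
By Eq. (9), $\nu_+$ is supported outside $\Omega_y$, where $\varphi=1$. Hence $(\varphi,\nu_+)=\Delta$. The scalar product of Eq. (22) with $\varphi$ now gives $\Delta\le\varphi(x)$. Therefore
$$\Delta r_y\le\psi(y)-\psi(x)=-(Lh,\psi)=(h,\sigma-\delta_y)=(h,\sigma)\le R,$$
where the last step uses Eq. (1).

### C. Link-replacement networks

Take a connected generator with $e$ links and two terminals. Let the terminals have equal degree $\kappa\ge2$, distance $\lambda\ge2$ and resistance $\rho$. Start from a single link $\mathcal G_0$, and obtain $\mathcal G_{i+1}$ by replacing each link of $\mathcal G_i$ with the generator.

The exponents are $d_k=\ln\kappa/\ln\lambda$ and $\zeta=\ln\rho/\ln\lambda$. Since $\rho\ge2/\kappa$, we have $\zeta>-d_k$. The model of Ref. [1], with $p\le\kappa$ disjoint connections between modules, has $\lambda=3$ and $\rho=3/p$.

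We work in $\mathcal G_n$. A node has *level* $i$ if it first appears in $\mathcal G_{n-i}$, and its degree is then of order $\kappa^i$. An *$i$-cell* is the subnetwork descended from one link of $\mathcal G_{n-i}$. Distances and resistances between nodes of $\mathcal G_{n-i}$ are multiplied by $\lambda^i$ and $\rho^i$ in $\mathcal G_n$. So each node of $\mathcal G_{n-i}$, for $i<n$, is within distance $e\lambda^i$ and resistance $e\rho^i$ of the terminals of an $(i+1)$-cell containing it. In particular, an $i$-cell has diameter at most $(2e+1)\lambda^i$.

Take distinct nodes $x$ and $y$. Let $j$ be the smaller of their levels, and let $J\le n$ be the largest integer with $\lambda^J\le\ell$. Then $j\le J$, $\kappa^j\asymp k_2$ and $\lambda^J\asymp\ell$. We show that
$$\max(\rho^j,\rho^J)\lesssim R\lesssim\sum_{i=j}^J\rho^i, \tag{23}$$
with constants depending only on the generator.

For the upper bound, move both nodes level by level to nodes of $\mathcal G_{n-J}$. The resulting nodes are at distance $\lesssim\lambda^J$, so they are a bounded number of links apart in $\mathcal G_{n-J}$. The triangle inequality for resistance gives the claim.

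One of the two nodes has degree at most $e$ in $\mathcal G_{n-j}$, so $R\ge\rho^j/e$.

To prove $R\gtrsim\rho^J$, fix an integer $c$ with $\lambda^c>4(2e+1)$. If $J<c$, the preceding bound suffices. Otherwise set $i=J-c$, and let $X$ and $Y$ be the terminal pairs of $i$-cells containing $x$ and $y$. Every distance between $X$ and $Y$ lies between $\ell/2$ and $3\ell/2$. Distinct nodes of level at least $J+2$, if any exist, are at distance at least $\lambda^{J+2}>2\ell$. Hence one pair, say $X$, contains only nodes of level at most $J+1$. Their degrees in $\mathcal G_{n-i}$ are at most $e\kappa^{c+1}$.

Put potential 1 on $X$ and 0 on the other nodes of $\mathcal G_{n-i}$, and extend it harmonically inside each $i$-cell. This potential equals 1 at $x$ and 0 at $y$, and it dissipates at most $2e\kappa^{c+1}\rho^{-i}$. Dirichlet's principle gives $R\gtrsim\rho^i\asymp\rho^J$.

Equation (23) yields $R\asymp\ell^\zeta$ for $\zeta>0$ and $R\asymp k_2^{\zeta/d_k}$ for $\zeta<0$, uniformly over all pairs. For $\zeta=0$ it yields $1\lesssim R\lesssim\ln(1+\eta)$.
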